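\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{op}[theorem]{Open Problem}
\newcommand{\Pv}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Fi}{F^{(-1)}}
\newcommand{\bd}{\boldsymbol d}

\begin{document}

\title[The fastest networks with given degrees]{The fastest networks with given degrees:\\ explosion and optimal weight-distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast first-passage percolation can spread on a network of which only the degrees are prescribed. The degree law has a finite moment of some order greater than one, and the i.i.d.\ edge weights have an arbitrary non-negative law. We prove that some unimodular random graph with this degree law is explosive \emph{if and only if} $\int^\infty \dd\ell/\lambda(\ell)<\infty$. Here $\lambda(\ell)$ is essentially the Malthusian rate of the regular tree whose degree is the upper $\e^{-\ell}$-quantile of the size-biased degree. The same integral, cut at $\log n$, gives the order of the smallest typical weight-distance among all graphs on $n$ vertices with the given degrees. We find the leading constant for power laws and for regular light tails. For power laws, the test reduces to the explosion criterion of the infinite-variance configuration model, which thus applies to every exponent $\tau>2$ and cannot be beaten by any wiring. For exponential weights, explosion is possible precisely when $\sum_x x^{-2}\log(1/\Pv(D\ge x))<\infty$.
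\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
In first-passage percolation (FPP), the edges of a graph carry random traversal times, and one asks how long it takes to travel between two vertices. On the configuration model the answer depends strongly on the tail of the degrees. For finite-variance degrees and continuous weights, typical weight-distances are of order $\log n$ \cite{BHH10,BHH17}. For power-law degrees with exponent $\tau\in(2,3)$ they can stay bounded, because the local branching process may \emph{explode}, that is, produce infinitely many individuals in finite time. This happens exactly when the distribution function $F$ of the weights satisfies
\begin{equation}\label{oldcrit}
\int_1^\infty \Fi(\e^{-s})\,\frac{\dd s}{s}<\infty,
\end{equation}
see \cite{ADGO13,BHK17,AK18}. Baroni, van der Hofstad and Komj\'athy \cite{BHK19} proved that \eqref{oldcrit} also decides whether the weights $1+X$ give tight fluctuations around the graph-distance.

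These results are offered as an explanation of fast spreading in real networks. However, they concern one particular way of wiring a degree sequence, and networks with the same degrees can be very different \cite{LADW05}. It is therefore natural to ask what the degrees themselves imply. Does explosion require infinite variance? Is \eqref{oldcrit} a feature of the uniform pairing, or a limit for every scale-free network? How small can typical weight-distances be for given degrees?

We answer these questions for all weight laws and all degree laws with a finite moment of order greater than one. We prove a lower bound on passage times that holds on \emph{every} graph, and we construct graphs that attain it.

\subsection{Notation and organization}
Edge weights are i.i.d.\ copies of a random variable $X$ with values in $[0,\infty)$, and are independent of the graph. We write $F$ for the distribution function of $X$, and
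\[
\Fi(y)=\inf\{t\colon F(t)\ge y\},\qquad \phi(\lambda)=\E[\e^{-\lambda X}].
\]
The weight of a path is the sum of its edge weights. The \emph{weight-distance} $W_G(x,y)$ is the infimum of the weights of the paths from $x$ to $y$ in $G$. The ball $B_G(x,r)$ consists of the vertices joined to $x$ by a path of weight at most $r$, and is empty for $r<0$. For a vertex set $V$, we let $\partial V$ be the set of vertices outside $V$ with a neighbour in $V$. The notation $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$.

The model is defined in Section~\ref{s:model} and the results are stated in Section~\ref{s:results}. Section~\ref{s:overview} outlines the proofs, and Section~\ref{s:discussion} discusses earlier work.

\subsection{The model}\label{s:model}
Throughout, $D$ is an integer-valued random variable such that
\begin{equation}\label{assD}
\Pv(D\ge2)=1,\qquad \Pv(D\ge3)>0,\qquad \E[D^{1+\delta}]<\infty\ \text{ for some }\delta>0 .
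\end{equation}
Let $\mu=\E[D]$, and let $D^\star$ be the size-biased version of $D$, so that $\Pv(D^\star=x)=x\Pv(D=x)/\mu$.

\smallskip
\emph{Infinite networks.} A locally finite random rooted graph $(G,o)$ is \emph{unimodular} if it obeys the mass-transport principle
\[
\E\sum_x f(G,o,x)=\E\sum_x f(G,x,o)
\]
for all non-negative isomorphism-invariant Borel functions $f$ \cite{AL07}. This class contains finite graphs with a uniform root and all their local limits. We call $(G,o)$ \emph{explosive} if $\Pv(|B_G(o,r)|=\infty)>0$ for some $r<\infty$.

\smallskip
\emph{Finite networks.} We consider degree sequences $\bd=(d_1,\dots,d_n)$ with $d_i\ge2$ and even sum, whose empirical distribution converges to the law of $D$. We assume that, for a constant $A\ge1$ and all $x$,
\begin{equation}\label{assd}
A^{-1}n\Pv(D\ge x)-(\log n)^2\le \#\{i\colon d_i\ge x\}\le An\Pv(D\ge x).
\end{equation}
For i.i.d.\ degrees and $A\ge2$, \eqref{assd} holds with probability at least $1-1/A-o(1)$, by Daniels' inequality \cite{Dan45} and a Chernoff bound. With $\kappa=A\mu$, summing the upper bound gives
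\begin{equation}\label{mass}
\frac1n\sum_i d_i\ind_{\{d_i\ge x\}}\le \kappa\,\Pv(D^\star\ge x).
\end{equation}
In particular, the degrees are uniformly integrable and $\max_i d_i=o(n)$.

\begin{definition}[Optimal weight-distance]
Let $u,v$ be independent uniform vertices. For $p\in(0,1)$, let
\[
w_n(p)=\min_G\ \inf\{t\colon \Pv(W_G(u,v)\le t)\ge p\},
\]
where the minimum is over all simple graphs $G$ with degree sequence $\bd$.
\end{definition}

Our lower bounds also hold for multigraphs. Hence all results remain true if the minimum is taken over all outcomes of the configuration model.

\smallskip
\emph{The rate function.} For $\ell\ge0$, put
\[
\Lambda(x)=-\log\Pv(D^\star\ge x),\qquad h(\ell)=\max\{x\in\mathbb N\colon \Lambda(x)\le\ell\}.
\]
Then $\Pv(D^\star>h(\ell))<\e^{-\ell}\le\Pv(D^\star\ge h(\ell))$. By \eqref{assD} and Markov's inequality, there is $C_0=C_0(D)$ such that
\begin{equation}\label{C0}
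\log h(\ell)\le C_0\ell\qquad(\ell\ge1).
\end{equation}
Fix $\ell_*\ge1$ with $h(\ell_*)\ge3$. For $\ell\ge\ell_*$, define
\begin{equation}\label{lambda}
\lambda(\ell)=\sup\big\{\lambda\ge0\colon (h(\ell)-1)\phi(\lambda)\ge1+\e^{-\ell}\big\}\in(0,\infty],
\end{equation}
and set $\lambda(\ell)=\lambda(\ell_*)$ for $\ell<\ell_*$. Without the term $\e^{-\ell}$, this would be the Malthusian rate of FPP on the $h(\ell)$-regular tree. The extra term is what allows us to include critical weight laws. Finally, let
\[
I(L)=\int_0^L\frac{\dd\ell}{\lambda(\ell)} .
\]
Since $\lambda$ is non-decreasing, $I$ is concave and $I(\ell)\ge\ell/\lambda(\ell)$.

\subsection{Results}\label{s:results}
The first theorem identifies the pairs of degree and weight laws for which explosion is possible. It requires no regularity of either law.

\begin{theorem}[Explosion criterion]\label{t:expl}
Assume \eqref{assD}. There is a unimodular random tree $\mathcal T_D$, with root degree distributed as $D$, such that for every weight law the following are equivalent:
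\begin{enumerate}
\item[(i)] $I(\infty)<\infty$;
\item[(ii)] $\mathcal T_D$ is explosive;
\item[(iii)] some unimodular random graph with root degree distributed as $D$ is explosive;
\item[(iv)] $w_n(p)=O(1)$ for some, equivalently every, $p\in(0,1)$.
\end{enumerate}
\end{theorem}

When the integral diverges, its rate of divergence is the optimal weight-distance.

\begin{theorem}[Order of the optimal weight-distance]\label{t:order}
Assume \eqref{assD} and \eqref{assd}. There are $c,C>0$, depending only on the law of $D$, such that for every weight law and every $p\in(0,1)$,
\[
c\,I(\log n)-O(1)\le w_n(p)\le C\,I(\log n)+O(1).
\]
\end{theorem}

For the most commonly used weights, the criterion is a logarithmic integral of the degree tail.

\begin{corollary}[Polynomial behaviour at zero]\label{c:poly}
Suppose that $F(t)\asymp t^\alpha$ as $t\downarrow0$, for some $\alpha>0$. Then {\rm(i)--(iv)} hold if and only if
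\begin{equation}\label{logint}
\sum_{x\ge2}\frac{1}{x^{1+1/\alpha}}\log\frac1{\Pv(D\ge x)}<\infty .
\end{equation}
\end{corollary}

Exponential weights have $\alpha=1$. Thus they never explode on a unimodular graph whose root degree has an exponential moment. On the other hand, they explode on a unimodular tree with degree tail $\exp\{-x/(\log x)^2\}$. In particular, explosion does not require infinite variance, or any infinite moment.

We next identify the leading constant in two regimes. Write
\[
J(L)=\int_1^L\Fi(\e^{-s})\,\frac{\dd s}{s},
\]
so that \eqref{oldcrit} reads $J(\infty)<\infty$.

\begin{theorem}[Power laws]\label{t:power}
Suppose that $\Pv(D\ge x)=x^{-(\tau-1)+o(1)}$ for some $\tau>2$. Let $\gamma=(\tau-1)/(\tau-2)$ and $p\in(0,1)$.
\begin{enumerate}
\item[(a)] For every weight law,
\[
w_n(p)=\Big(\frac{2}{\log\gamma}+o(1)\Big)J(\log n)+O(1).
\]
In particular, {\rm(i)--(iv)} are equivalent to \eqref{oldcrit}.
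\item[(b)] Suppose moreover that $\Pv(D\ge x)=x^{-(\tau-1)}\exp\{O((\log x)^\zeta)\}$ for some $\zeta\in(0,1)$, and replace the weights $X$ by $1+X$. Then
\[
w_n(p)-\frac{2\log\log n}{\log\gamma}
\]
is bounded if the law of $X$ satisfies \eqref{oldcrit}, and tends to $+\infty$ otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}[The configuration model compared with the best wiring]
Let $\tau\in(2,3)$, under the tail condition of part (b). By Theorem~\ref{t:power}(a), a weight law that does not explode on the configuration model explodes on \emph{no} unimodular graph with the same degree law. For such weights, the typical weight-distance in the configuration model is asymptotic to $2J(\log n)/|\log(\tau-2)|$ \cite{AK18}. It therefore exceeds the optimum by the factor
\[
1+\frac{\log(\tau-1)}{|\log(\tau-2)|},
\]
whatever the weight law. For $\tau>3$ the configuration model is far from optimal. Part (b) shows that the dichotomy of \cite{BHK19} holds for the optimal wiring at every exponent $\tau>2$.
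\end{remark}

\begin{theorem}[Light tails]\label{t:light}
Suppose that $D$ is unbounded, that all its moments are finite, and that $\log\Pv(D>x)\sim\log\Pv(D\ge x)$ as $x\to\infty$. For every weight law with $I(\infty)=\infty$ and every $p\in(0,1)$, we have $w_n(p)/T_n\to1$, where
\[
T_n=\inf_{0\le\ell\le\log n}\Big\{2I(\ell)+\frac{\log n-\ell}{\lambda(\ell)}\Big\}.
\]
\end{theorem}

For exponential weights with mean one and unbounded degrees, $\lambda(\ell)\sim h(\ell)$. Corollary~\ref{c:poly} and Theorem~\ref{t:light} then give the following values. In each case, the configuration model has weight-distances of order $\log n$.
\[
\begin{array}{c|c|c|c|c}
-\log\Pv(D\ge x)\sim & x^\beta,\ 0<\beta<1 & cx & x\log x\ \text{(Poisson)} & x^2\\ \hline
w_n(p) & O(1) & \sim2c\log\log n & \sim(\log\log n)^2 & \sim2\sqrt{3\log n}
\end{array}
\]

\begin{remark}[Critical weights]
Let $D\equiv b+1\ge3$ and $F(0)=1/b$, and put $\tilde F=F-F(0)$. Then \eqref{lambda} becomes $\E[\e^{-\lambda(\ell)X};X>0]=\e^{-\ell}/b$. For every $t\ge0$, the left side lies between $\tilde F(t)\e^{-\lambda(\ell)t}$ and $\tilde F(t)+\e^{-\lambda(\ell)t}$. Hence, for large $\ell$,
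\[
\tfrac12\tilde F^{(-1)}(\e^{-2\ell})\le \ell/\lambda(\ell)\le2\tilde F^{(-1)}(\e^{-\ell/2}).
\]
So (i) is \eqref{oldcrit} for $\tilde F$, and Theorem~\ref{t:expl} recovers Bramson's criterion \cite{Bra78} on the regular tree. The critical and the heavy-tailed criteria are thus two cases of one test.
\end{remark}

\begin{op}[The remaining cases]
Find the criterion when $D$ has a finite mean but no higher moment. Condition (i) is then not the answer: it holds for $X\equiv1$ when $\Pv(D\ge x)\asymp1/(x\log^2x)$. Also, find the leading constant in Theorem~\ref{t:order} outside the settings of Theorems~\ref{t:power} and~\ref{t:light}.
\end{op}

\subsection{Overview of the proof}\label{s:overview}
Rank the half-edges by the degree of their vertex, and say that the top fraction $\e^{-\ell}$ lies above \emph{level} $\ell$.

\subsubsection{No graph can climb faster}
However the graph is wired, a typical vertex must explore about $\e^\ell$ half-edges before it finds level $\ell$. Until then it only sees degrees up to $h(\ell)$, so its ball grows at rate at most $\lambda(\ell)$. Climbing by $\dd\ell$ therefore takes time $\dd\ell/\lambda(\ell)$. To prove this without any independence in the graph, we grow sets backwards from the hubs and bound their density by mass transport. The leading constants need two separate counting arguments.

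\subsubsection{A graph that climbs at this speed}
We sort the high-degree vertices into layers and wire each layer almost entirely to itself. A very small fraction of each layer consists of \emph{gates}, which link it to the layer below. The flow grows inside a layer at essentially the full Malthusian rate, until it reaches many gates of the next one. We always carry a large population forward. A supermartingale then controls the growth uniformly over all weight laws, including nearly critical ones.

\subsection{Discussion and related problems}\label{s:discussion}
Criterion \eqref{oldcrit} comes from the min-summability theorem of Amini, Devroye, Griffiths and Olver for branching random walks \cite{ADGO13}. Its role in the configuration model was established in \cite{BHK17,BHK19,AK18}. It was then found, model by model, in geometric inhomogeneous and hyperbolic random graphs \cite{KL20}, in preferential attachment graphs \cite{JK20}, and in critical FPP on the configuration model \cite{BDH24}. Explosion on deterministic trees is studied in \cite{PP94,ADGO17}. Sufficient conditions for the existence of particle systems on graphs of unbounded degree, in terms of weighted connective constants, are given in \cite{GM24}. We know of no earlier necessary and sufficient condition, over all networks, in terms of the degree law.

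The closest extremal results concern unweighted graphs. Cohen and Havlin \cite{CH03} argued that, for every $\tau>2$, the smallest diameter of a scale-free graph has order $\log\log n$, by attaching vertices greedily in decreasing order of degree. The case $X\equiv1$ of Theorem~\ref{t:power} is a sharp form of this for typical distances. Vila-Mi\~nana and Radicchi \cite{VR26} recently proposed a construction, combining a greedy tree with the configuration model, that aims at the smallest average distance for a given degree sequence. With random weights a greedy tree is not enough, since it offers no choice of edges. The optimum has to balance climbing against redundancy.

Several of our tools are borrowed. Paths through degree layers with ever smaller weights are used in \cite{BHK19}, and sums of generation minima in \cite{ADGO13,AK18}. Counting paths under a barrier on the degrees is used for graph-distances in \cite{DMM12}. Edge switchings and the comparison of a graph with its tree of self-avoiding paths are classical.

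\medskip
\noindent\emph{Organization of this paper.} Section~\ref{s:lower} contains the lower bounds and Section~\ref{s:upper} the construction. The theorems are deduced in Section~\ref{s:proofs}.

\section{Lower bounds on the weight-distance}\label{s:lower}
In this section, graphs may have loops and multiple edges. Given levels $\ell_k$, we write $h_k=h(\ell_k)$, and $H_k$ for the set of vertices of degree larger than $h_k$. For a vertex set $V$ that is defined without reference to the root $o$, we put
\[
\|V\|=\E[\deg(o)\ind_{\{o\in V\}}].
\]
In a finite graph, $o$ is a uniform vertex. There are no isolated vertices, so $\Pv(o\in V)\le\|V\|$. By mass transport, also $\Pv(o\in\partial V)\le\|V\|$.

\subsection{Arbitrary degrees}
\begin{proposition}[Volume growth in any network]\label{p:general}
There is $c=c(D)>0$ with the following property. For all $\ve>0$ and $\kappa\ge1$ there is $C_\ve=C_\ve(\kappa,D,F)$ such that
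\[
\Pv\big(|B_G(o,cI(L)-C_\ve)|>\e^L\big)\le\ve\qquad\text{for all }L\ge0,
\]
for every unimodular $(G,o)$ without isolated vertices that satisfies $\|\{\deg\ge x\}\|\le\kappa\Pv(D^\star\ge x)$ for all $x$.
\end{proposition}

We first treat graphs of bounded degree.

\begin{lemma}[Balls in bounded-degree graphs]\label{l:ball}
Let $b\ge2$ be an integer, and let $\ell,\lambda\in(0,\infty)$ satisfy $b\phi(\lambda)\le1+\e^{-\ell}$. If all degrees of $G$ are at most $b+1$, then for every vertex $x$,
\[
\Pv\big(|B_G(x,\ell/(10\lambda))|>\e^{\ell/2}\big)\le80\,\e^{-\ell/10}.
\]
\end{lemma}

\begin{proof}
Put $r=\ell/(10\lambda)$ and $z=\e^{\lambda r}=\e^{\ell/10}$. We may assume that $z>80$.

Suppose first that $b\phi(2\lambda)\le1-z^{-2}$. At most $\frac32b^j$ self-avoiding paths with $j$ edges start at $x$. Each has weight at most $r$ with probability at most $z^2\phi(2\lambda)^j$. So $\E|B_G(x,r)|\le\frac32z^4$, and Markov's inequality applies.

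Now suppose that $b\phi(2\lambda)>1-z^{-2}$. For $t\ge0$ we have $\ind_{\{t\le r\}}\le\e^{-\lambda t}+z(\e^{-\lambda t}-\e^{-2\lambda t})$. Therefore
\[
bF(r)\le1+z^{-10}+z(z^{-10}+z^{-2})\le1+3/z .
\]
The ball is contained in the cluster of $x$ formed by the edges of weight at most $r$. The size of this cluster is dominated by the sum of two copies of $Z$, the total progeny of a Galton--Watson tree with $\mathrm{Bin}(b,q)$ offspring, where $q=(1+3/z)/b$. Let $y=1-\E[\e^{-Z/z^2}]<1$. Then $1-y=\e^{-1/z^2}(1-qy)^b$, and taking logarithms gives
\[
\sum_{j\ge1}(1-bq^j)\frac{y^j}{j}=z^{-2}.
\]
Since $bq^j\le3/4$ for $j\ge2$, we get $y^2/8\le3y/z+z^{-2}$, so $y\le25/z$. Hence $\Pv(Z\ge z^2)\le y/(1-\e^{-1})\le40/z$. The claim follows because $2z^2\le z^5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:general}]
If $\lambda(\ell)=\infty$ for some $\ell$, then $I$ is bounded and the statement is trivial. So assume that $\lambda$ is finite. Then equality holds in the constraint in \eqref{lambda}. Let $\rho=10(C_0+2)$, fix $a\ge\max\{\ell_*,5\}$, and put
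\[
\ell_k=a\rho^k,\qquad r_k=\frac{\ell_k}{20\lambda(\ell_k)},\qquad R_k=r_1+\dots+r_k .
\]
Let $G_k$ be the subgraph induced by the complement of $H_k$. Let $U_k$ be the set of $x\in G_k$ with $|B_{G_k}(x,2r_k)|>\e^{\ell_k/2}$. By Lemma~\ref{l:ball}, $\Pv(o\in U_k)\le80\e^{-\ell_k/10}$.

Fix $K\ge1$. Define $V_K=H_K$ and, for $k=K,\dots,1$,
\[
V_k'=\{x\in G_k\colon B_{G_k}(x,r_k)\cap\partial V_k\ne\emptyset\},\qquad V_{k-1}=H_{k-1}\cup V_k\cup U_k\cup V_k' .
\]
These sets depend on the weights, but adding i.i.d.\ weights preserves unimodularity.

\emph{The sets are small.} Let each $x\in V_k'\setminus U_k$ send unit mass to each $y\in B_{G_k}(x,r_k)\cap\partial V_k$. If $y$ receives mass from $x$, then all vertices sending to $y$ lie in $B_{G_k}(x,2r_k)$. So $y$ receives at most $\e^{\ell_k/2}$, and $\Pv(o\in V_k'\setminus U_k)\le\e^{\ell_k/2}\|V_k\|$. Degrees outside $H_{k-1}$ are at most $h_{k-1}$, whence
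\[
\|V_{k-1}\|\le\kappa\e^{-\ell_{k-1}}+h_{k-1}\big(\|V_k\|+80\e^{-\ell_k/10}+\e^{\ell_k/2}\|V_k\|\big).
\]
If $\|V_k\|\le2\kappa\e^{-\ell_k}$, then by \eqref{C0} the second term is at most $84\kappa\e^{-2\ell_{k-1}}\le\kappa\e^{-\ell_{k-1}}$. By downward induction, $\Pv(o\in V_0)\le2\kappa\e^{-a}$.

\emph{The sets are far away.} Suppose that $o\notin V_0$. We claim that
\begin{equation}\label{avoid}
B_G(o,R_k)\cap(V_k\cup\partial V_k)=\emptyset\qquad(1\le k\le K).
\end{equation}
Take a path from $o$ to $V_k\cup\partial V_k$, and extend it by one edge, if necessary, so that it ends in $V_k$. For $0\le j\le k$, let $x_j$ be the vertex just before the first visit to $V_j$. The sets $V_j$ decrease, so these vertices occur in order, and all lie on the original path. The segment from $x_{j-1}$ to $x_j$ avoids $V_j\supseteq H_j$ and ends in $\partial V_j$. Since $x_{j-1}\notin V_j'$, its weight exceeds $r_j$. This proves \eqref{avoid}.

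\emph{The ball is small.} We show that $|B_G(o,R_k)|\le\e^{\ell_k}$ for $1\le k\le K$ when $o\notin V_0$. For $k=1$, this follows from \eqref{avoid} and $o\notin U_1$. Next, by \eqref{avoid}, a path from $o$ of weight at most $R_{k+1}$ stays in $G_{k+1}$. If its weight exceeds $R_k$, let $x$ be the first vertex at which this happens. Then $x$ is a neighbour of $B_G(o,R_k)$, so $x\notin V_k$ and hence $x\notin U_{k+1}$. The rest of the path has weight at most $r_{k+1}$. Therefore
\[
|B_G(o,R_{k+1})|\le\big(1+h_k\e^{\ell_{k+1}/2}\big)|B_G(o,R_k)|\le\e^{\ell_{k+1}} .
\]

Finally, $I(\ell_{k+1})-I(\ell_k)\le20\rho r_k$, so that $R_K\ge(I(\ell_{K+1})-I(\ell_1))/(20\rho)$. Take $c=1/(20\rho)$, choose $a$ with $2\kappa\e^{-a}\le\ve$, and let $C_\ve=cI(\ell_1)+1$. For $L<\ell_1$ the ball in the statement is empty. Otherwise, apply the above with the $K$ for which $\ell_K\le L<\ell_{K+1}$.
\end{proof}

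\subsection{A bound by generations}
The next bound holds for all degree laws, and is sharp for power laws.

\begin{proposition}[Sum of minima]\label{p:gen}
Let $\ell_*\le\ell_0<\ell_1<\cdots$ satisfy $\ell_{k+1}-\ell_k\ge\log(4h_k)$ for all $k$. Let $n\ge8$ and $\ell_{K+1}\le\frac13\log n$. Then every graph $G$ with degree sequence $\bd$ satisfies
\[
\Pv\Big(W_G(u,v)<2\sum_{k=1}^K\Fi(\e^{-2\ell_k})\Big)\le(4\kappa+2)\e^{-\ell_0}.
\]
\end{proposition}

\begin{proof}
Let $Z$ be a vertex set with $\|Z\|\le\e^{-\ell_K}$. Define $V_K=H_K\cup Z$ and $V_{k-1}=H_{k-1}\cup V_k\cup\partial V_k$. By \eqref{mass},
\[
\|V_{k-1}\|\le\kappa\e^{-\ell_{k-1}}+2h_{k-1}\|V_k\|.
\]
By downward induction, $\|V_k\|\le2\kappa\e^{-\ell_k}$ for all $k\le K$.

Let $x\notin V_0$ and $k\le K$. The sphere of graph-radius $k$ around $x$ avoids $V_k$. Hence it avoids $Z$, and its total degree is at most $h_0\cdots h_k\le\e^{\ell_{k+1}}$.

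We first apply this to $v$, with $Z=\emptyset$. Except with probability $2\kappa\e^{-\ell_0}$, the ball of graph-radius $K$ around $v$ has total degree at most $2\e^{\ell_{K+1}}\le n\e^{-\ell_K}$. We then condition on $v$ and apply it to $u$, with $Z$ equal to this ball. Except with a further probability $2\kappa\e^{-\ell_0}$, the two balls of graph-radius $K$ are disjoint and both obey the bounds on the spheres.

In that case, for each $1\le k\le K$, every path from $u$ to $v$ uses an edge between the spheres of radii $k-1$ and $k$ around $u$, and likewise around $v$. These $2K$ edges are distinct. Each is one of at most $\e^{\ell_k}$ candidates. The probability that some candidate has weight less than $\Fi(\e^{-2\ell_k})$ is at most $\e^{-\ell_k}$. Since $\sum_{k\ge1}\e^{-\ell_k}\le\e^{-\ell_0}$, a union bound completes the proof.
\end{proof}

\subsection{Light tails}
By H\"older's inequality, for $q>1$,
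\begin{equation}\label{holder}
\Pv(D\ge x)\le\mu\Pv(D^\star\ge x)\le\E[D^q]^{1/q}\,\Pv(D\ge x)^{1-1/q}.
\end{equation}
Under the assumptions of Theorem~\ref{t:light}, it follows that $\Lambda(x)/\log x\to\infty$ and $\Lambda(x+1)\sim\Lambda(x)$. Therefore, for every $\ve>0$,
\begin{equation}\label{lightfacts}
\log h(\ell)=o(\ell),\qquad h((1+\ve)\ell)\ge h(\ell)+2\quad\text{for all large }\ell .
\end{equation}
Moreover, $I(\infty)=\infty$ forces $F(0)=0$, so that $\lambda$ is finite. By the monotonicity of $\lambda$, we also have $I(\log n)\le T_n\le2I(\log n)$.

\begin{proposition}[Sharp lower bound for light tails]\label{p:light}
Under the assumptions of Theorem~\ref{t:light}, for every $\ve>0$, we have $\Pv(W_G(u,v)\le(1-\ve)T_n)\to0$, uniformly over graphs $G$ with degree sequence $\bd$.
\end{proposition}

\begin{proof}
Fix $\ve\in(0,1)$ and put $\omega=(1+\ve)^2$. Take $a\ge\ell_*$ so large that, for all $\ell\ge a$, we have $\log h(\ell)\le\ve\ell/2$ and the inequality in \eqref{lightfacts}. For integers $y\ge2$, define $\beta_y$ by $y\phi(\beta_y)=1$. For $\ell\ge a$,
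\[
(h((1+\ve)\ell)-1)\phi(\beta_{h(\ell)})\ge1+1/h(\ell)\ge1+\e^{-\ell},
\]
so $\beta_{h(\ell)}\le\lambda((1+\ve)\ell)$. Consequently,
\begin{equation}\label{barI}
\beta_{h((1+\ve)s+a)}\le\lambda(\omega s+2a),\qquad
\bar I(s):=\int_0^s\frac{\dd s'}{\beta_{h((1+\ve)s'+a)}}\ge\frac{I(\omega s+2a)-I(2a)}{\omega}.
\end{equation}
Thus $\bar I$ has an inverse $\Phi$ on $[0,\infty)$. Define the barrier $g(t)=h((1+\ve)\Phi(t)+a)$. Then $\Phi(t)=\int_0^t\beta_{g(t')}\dd t'$ and $g(t)\le\e^{\ve\Phi(t)+a/2}$.

\emph{Step 1: a supermartingale.} Let $(S_j)_{j\ge0}$ be a random walk from $0$ with steps distributed as $X$. For $y\in\{2,3,\dots,\infty\}$, put
\[
g_y=\min\{g,y\},\qquad\Phi_y(t)=\int_0^t\beta_{g_y(t')}\dd t',\qquad\Pi_j=\prod_{i=0}^{j-1}(g_y(S_i)-1),\qquad Y_j=\Pi_j\e^{-\Phi_y(S_j)}.
\]
Since $\Phi_y(t+X)\ge\Phi_y(t)+\beta_{g_y(t)}X$, we have $\E[Y_{j+1}\mid S_0,\dots,S_j]\le Y_j(1-1/g_y(S_j))$. Summing over $j$ gives
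\begin{equation}\label{super}
\sum_{j\ge0}\E\big[Y_j/g_y(S_j)\big]\le1 .
\end{equation}

Along any fixed self-avoiding path, the accumulated weights have the law of $(S_i)$. So we may compute expected numbers of paths by first fixing $(S_i)$ and then counting paths that satisfy degree constraints. We use the following count. Among the self-avoiding paths $x_0,\dots,x_j$ with $\deg(x_i)\le g_y(S_i)$ for all $i<j$, at most $\Pi_j$ end with a given half-edge at $x_j$. This is seen by tracing the path backwards.

\emph{Step 2: the barrier is not crossed.} Call a vertex \emph{bad} if some self-avoiding path from it reaches, with accumulated weight $t$, a vertex of degree larger than $g(t)$. By \eqref{mass}, the number of half-edges at such vertices is at most
\[
\kappa n\,\e^{-(1+\ve)\Phi(t)-a}\le\kappa n\,\e^{-a/2}\,\e^{-\Phi(t)}/g(t).
\]
Stop the path at the first crossing, and use Step 1 with $y=\infty$. This gives $\Pv(u\text{ is bad})\le\kappa\e^{-a/2}$, and the same for $v$.

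\emph{Step 3: paths below the barrier.} For $y\ge2$, let $s_y=(\Lambda(y)-a)_+/(1+\ve)$ and $t_y=\bar I(s_y)$. Then $g(t)\ge y$ if and only if $t\ge t_y$. For such $t$, we have $\Phi_y(t)=s_y+\beta_y(t-t_y)$.

Suppose that $u,v$ are not bad and are joined by a self-avoiding path of weight at most $T$. Split the path at a vertex of maximal degree $y$. Read from $u$ and from $v$, both parts stay below $g_y$, and both have weight at least $t_y$. There are at most $\kappa ny\e^{-\Lambda(y)}$ choices for the splitting vertex and its two half-edges. If the parts have weights $t,t'$, then
\[
\Phi_y(t)+\Phi_y(t')\le2s_y+\beta_y(T-2t_y).
\]
The two parts have independent weights, and $\sum_j\E[Y_j]\le y$ by \eqref{super}. Dividing by the $n^2$ choices of $(u,v)$, the probability of this event is at most
\begin{equation}\label{twopoint}
\frac\kappa n\sum_{y\colon2t_y\le T}y^3\exp\big\{-\Lambda(y)+2s_y+\beta_y(T-2t_y)\big\}.
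\end{equation}

Take $T=(T_n-2I(2a))/\omega$. For $y$ in the sum, put $\ell=\omega s_y+2a$. By \eqref{barI}, $\beta_y\le\lambda(\ell)$ and
\[
0\le T-2t_y\le(T_n-2I(\ell))/\omega .
\]
As $T_n\le2I(\log n)$, this implies $\ell\le\log n$. The definition of $T_n$ then gives $\beta_y(T-2t_y)\le(\log n-\ell)/\omega$. Hence $s_y+\beta_y(T-2t_y)\le(\log n)/\omega$. Also $\Lambda(y)-s_y\ge\ve\Lambda(y)/2$. So \eqref{twopoint} is at most
\[
\kappa\,n^{1/\omega-1}\sum_{y\ge2}y^3\e^{-\ve\Lambda(y)/2}=o(1).
\]
Thus $\Pv(W_G(u,v)\le T)\le2\kappa\e^{-a/2}+o(1)$. Since $T_n\to\infty$, and $\ve$ and $1/a$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\section{A layered configuration model}\label{s:upper}
All upper bounds come from one construction, with different parameters.

\begin{definition}[Schedule]
A \emph{schedule} consists of levels $\ell_*\le\ell_1<\ell_2<\cdots$ and numbers $1>\eta_1\ge\eta_2\ge\dots>0$, not depending on $n$, such that $\Delta_k=\ell_{k+1}-\ell_k$ is non-decreasing and at least $1$. We write
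\[
h_k=h(\ell_k),\qquad\bar\eta=\sum_k\eta_k,\qquad\Gamma_k=\Delta_k+3\log h_{k+2}+8\log(1/\eta_{k+1}).
\]
A sequence $K=K(n)$ is \emph{admissible} if $\ell_K+4\Gamma_K\le\log n$ for large $n$, and $\liminf_n\Delta_K/\log n>0$.
\end{definition}

\begin{proposition}[Weight-distances in the layered model]\label{p:upper}
There is $\eta_*=\eta_*(A,D)>0$ such that, for every schedule with $\bar\eta\le\eta_*$ and every admissible $K$, there are random simple graphs $G_n$ with degree sequence $\bd$ that have the following property for every weight law.

Let $\lambda_k\in(0,\infty)$ satisfy $(h_k-1)\phi(\lambda_k)\ge1+\eta_k$. Put $\sigma_k=\Gamma_k/\lambda_k$. If
\begin{equation}\label{onestep}
\Delta_k+8\log(1/\eta_{k+1})\le\log h_k,
\end{equation}
then $\sigma_k=\Fi(\eta_k)$ may be used instead. There is a constant $C$ such that, for all large $n$, with probability at least $1-100\bar\eta$,
\begin{equation}\label{upper}
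W_{G_n}(u,v)\le C+2\sum_{k=1}^{K-1}\sigma_k+\frac{\log n-\ell_K+3\Gamma_K}{\lambda_K}.
\end{equation}
\end{proposition}

By averaging, some deterministic graph satisfies the same bound. So the right side of \eqref{upper} bounds $w_n(p)$ whenever $100\bar\eta\le1-p$.

\subsection{The construction}
We take $\eta_*\le1/(100A)$, and decrease it once more in Lemma~\ref{l:simple}. Throughout, $n$ is large. Put
\[
M_k=n\e^{-\ell_k}\eta_k,\qquad N=n\e^{-\ell_K},\qquad Q_k=\lceil\eta_k^{-2}\rceil .
\]
Then $\sum_{j\ge k}M_j\le2M_k$. Admissibility gives
\begin{equation}\label{room}
\eta_k^3M_k\ge N\e^{-\Gamma_K}\ge\sqrt N\,\e^{\Gamma_K}\ge\e^{3\Gamma_K}\qquad(1\le k\le K+1).
\end{equation}

\emph{Layers.} We choose disjoint vertex sets, called layers $1,\dots,K+1$. A vertex $i$ of layer $k$ has degree at least $h_k$, and $\min\{d_i,h_{k+1}\}$ of its half-edges are declared \emph{usable}. Layer $k$ consists of
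\begin{itemize}
\item \emph{relays}, with between $M_k$ and $2M_k$ usable half-edges in total;
\item \emph{gates}, with between $\eta_k^2M_k$ and $2\eta_k^2M_k$ usable half-edges in total.
\end{itemize}
To see that this is possible, sum the lower bound in \eqref{assd} to get
\begin{align*}
\sum_{i\colon d_i\ge h_k}\min\{d_i,h_{k+1}\}&=\sum_{y=1}^{h_{k+1}}\#\{i\colon d_i\ge\max\{y,h_k\}\}\\
&\ge\frac{\mu n}{A}(\e^{-\ell_k}-\e^{-\ell_{k+1}})-h_{k+1}(\log n)^2\ \ge\ \frac{n\e^{-\ell_k}}{A}\ \ge\ 8M_k .
\end{align*}
Here we used $\mu\ge2$, $h_{k+1}\le\e^{\Gamma_K}$, \eqref{room}, and $\liminf\Gamma_K/\log n>0$. Choose the layers greedily, from $K+1$ down to $1$. A vertex of layer $j>k$ contributes at most $h_{k+1}\le h_j$ to the sum above. So the higher layers remove at most $\sum_{j>k}4M_j$ from it, and at least $4M_k$ remains. A single vertex contributes at most $h_{k+1}\le\eta_k^2M_k$, so the greedy choice does not overshoot. In total, the layers contain at most $8M_1\le8\eta_1n$ vertices.

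\emph{Pools.} If a gate has $r\ge3$ usable half-edges, we call $\lceil r/2\rceil$ of them \emph{entrances} and the others \emph{exits}. We partition all half-edges into pools.
\begin{itemize}
\item Pool $0$ contains the half-edges of vertices outside the layers, and the entrances of layer $1$.
\item For $1\le k\le K+1$, pool $k$ contains the usable half-edges of the relays of layer $k$, the exits of layer $k$ and, if $k\le K$, the entrances of layer $k+1$.
\item One last pool contains all other half-edges.
\end{itemize}
Add a dummy half-edge to each pool of odd size. Pair each pool uniformly at random, independently of the others. Then discard the dummies and pair their partners arbitrarily. This gives a multigraph $G_n'$ with degree sequence $\bd$. For $1\le k\le K+1$, pool $k$ has between $M_k$ and $3M_k$ half-edges, and at most $5\eta_k^2M_k$ of them do not belong to relays.

\begin{lemma}[Making the graph simple]\label{l:simple}
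If $\eta_*$ is small enough, then with probability tending to one, $G_n'$ can be turned into a simple graph $G_n$ with the same degrees. All adjacent pairs of distinct vertices stay adjacent, except for $o(n)$ pairs of vertices outside the layers.
\end{lemma}

\begin{proof}
Call the loops, and all but one edge of each parallel class, \emph{surplus} edges. Fix a constant $y$. By \eqref{mass}, at most $\kappa n\Pv(D^\star>y)$ edges touch a vertex of degree larger than $y$. Consider a half-edge at a vertex of degree at most $y$, in a pool of size $P$. Reveal the partners of the other half-edges of that vertex first. This shows that it forms a loop, or a repeated edge to a vertex of degree at most $y$, with probability $O(y^2/P)$. There are $O(\log n)$ pools and dummies, so the expected number of such edges is $o(n)$. Letting $y\to\infty$, we see that there are $o(n)$ surplus edges with probability tending to one.

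Now fix $y$ with $\kappa\Pv(D^\star>y)\le1/4$, and let $\eta_*\le1/(32y)$. There are at least $n$ edges. So at least $n/2$ edges have both endpoints outside the layers and of degree at most $y$. Given a surplus edge $xx'$, choose a non-surplus edge $zz'$ among these, with neither endpoint equal or adjacent to $x$ or $x'$. The last condition excludes at most $y(d_x+d_{x'}+2)=o(n)$ edges. Replace $xx',zz'$ by $xz,x'z'$. This preserves the degrees, removes one surplus edge and creates none. Repeating it $o(n)$ times proves the lemma.
\end{proof}

On the exceptional event, we let $G_n$ be any simple graph with degree sequence $\bd$; one exists by the lemma. We attach the i.i.d.\ weights to unordered \emph{pairs of vertices}, and give each edge the weight of its pair. Then $G_n$ has i.i.d.\ weights, and paths of $G_n'$ inside the layers are present in $G_n$ with the same weight.

\subsection{Crossing a layer}
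\begin{lemma}[From gates to gates]\label{l:cross}
Let $1\le k\le K$, and let $\mathcal U$ be a fixed set of $Q_k$ gates of layer $k$. Let $Q\ge1$ be an integer, let $s\ge0$ and $0<f\le F(s)$, and put
\[
m=\big\lceil Q\,\e^{\Delta_k}\eta_{k+1}^{-4}/f\big\rceil .
\]
Assume that $mh_{k+2}\le N\e^{-\Gamma_K}$. Then, with probability at least $1-40\eta_k$, at least $Q$ gates of layer $k+1$ are joined to $\mathcal U$ by paths inside the layers of weight at most $s+\lambda_k^{-1}\log m$. If $m\le h_k$, this bound can be replaced by $s$.

The gates are found by revealing only the pairing of pool $k$, and the weights of pairs with one vertex in layer $k$ and the other in layer $k$ or $k+1$.
\end{lemma}

\begin{proof}
Write $b=h_k-1$, $\eta=\eta_k$ and $\lambda=\lambda_k$. Initially the exits of $\mathcal U$ are \emph{active} and carry the label $0$. Their number is $Z\ge Q_kb/2$.

In each step, select an active half-edge with the smallest label $t$ and reveal its partner. Neither of the two is active afterwards. Call a vertex \emph{new} if none of its half-edges was a partner in an earlier step. In the following two cases we reveal the weight $X$ of the edge just formed, which has not been looked at before.
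\begin{itemize}
\item If the partner belongs to a new relay, activate $b$ other usable half-edges of this relay, with label $t+X$.
\item If the partner is an entrance of a new gate of layer $k+1$, call the step a \emph{success} when $X\le s$.
\end{itemize}
We perform $m$ steps, or stop earlier if no half-edge is active. The label of a half-edge is the weight of a path from $\mathcal U$ to its vertex.

By \eqref{room}, the vertices that are no longer new own at most $mh_{k+2}\le\eta_{k+1}^3M_{k+1}$ usable half-edges. In each step there are at least $M_k/2$ possible partners. Hence, given the past, the partner fails to belong to a new relay with probability at most $12\eta^2$. The step is a success with conditional probability at least
\[
f\,\frac{(\frac12\eta_{k+1}^2-\eta_{k+1}^3)M_{k+1}}{3M_k}\ge f\e^{-\Delta_k}\eta_{k+1}^3\ge\frac{Q}{m\eta_{k+1}} .
\]
By a Chernoff bound, the probability that $m$ steps are performed with fewer than $Q$ successes is at most $\e^{-1/(8\eta)}$.

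It remains to control the labels. Let $Y_j$ be the sum of $\e^{-\lambda t}$ over the labels $t$ of the active half-edges after $j$ steps, so that $Y_0=Z$. Let $\theta\le1$ be the term of the half-edge selected next, which is the largest term. Then $Y_{j+1}-Y_j\ge\theta\xi$, where
\[
\xi=\begin{cases}b\e^{-\lambda X}-1&\text{if a new relay is found,}\\-2&\text{otherwise.}\end{cases}
\]
Conditionally on the past, $\E\xi\ge(1-12\eta^2)\eta-24\eta^2\ge\eta/2$. Since $(\xi+2)(b-\xi)\ge0$, we also have
\[
\E\xi^2\le(b-2)\E\xi+2b\le(5b/\eta)\,\E\xi .
\]
Put $\alpha=\eta/(5b)$. The inequality $\e^{-x}\le1-x+x^2$ for $|x|\le1$ now gives $\E\e^{-\alpha\theta\xi}\le1$. Thus $\e^{-\alpha Y_j}$ is a supermartingale, and the maximal inequality yields
\[
\Pv\Big(\min_{j\le m}Y_j\le Z/2\Big)\le\e^{-\alpha Z/2}\le\e^{-1/(20\eta)} .
\]

Outside this event, all $m$ steps are performed. At most $Z+mb$ half-edges are ever active, so every selected label $t$ satisfies $(Z+mb)\e^{-\lambda t}\ge Z/2$. Hence $\e^{\lambda t}\le2+4m/Q_k\le m$.

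If $m\le h_k$, then $Z\ge2m$. A step uses at most two of the initial half-edges, so all selected labels equal $0$. Finally, the two error probabilities add up to at most $40\eta$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:upper}}
\emph{Entering the first layer.} Except with probability $8\eta_1$, the vertex $u$ lies outside the layers. Explore pool $0$ from $u$, one half-edge at a time, for a fixed number $j$ of steps. This pool has at least $n$ half-edges, and all degrees are $o(n)$. So, with probability tending to one, every step finds a new vertex. Every vertex present in pool $0$ has at least two half-edges there, so the exploration does not stop.

The entrances of layer $1$ form a fraction of pool $0$ that is bounded below uniformly in $n$. Hence we can choose $j$ so that $Q_1$ gates are found, except with probability $\bar\eta/2+o(1)$. This uses no weights. We can therefore choose $C$ so that the $j$ edges have total weight at most $C/2$, except with probability $\bar\eta/2$.

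By \eqref{mass}, the number of vertices within graph-distance $j$ of a set of $o(n)$ vertices is $o(n)$. So, with probability tending to one, none of these $j$ edges is lost in Lemma~\ref{l:simple}. The same argument applies to $v$.

\emph{Climbing.} For $k<K$, apply Lemma~\ref{l:cross} with $Q=Q_{k+1}$ to the gates found so far. Different layers use independent pairings and weights, so this is legitimate. For the first choice of $\sigma_k$, take
\begin{equation}\label{sf}
s=\frac{\log(2h_k)}{\lambda_k},\qquad f=\frac1{2h_k}.
\end{equation}
This is allowed because $F(s)\ge\phi(\lambda_k)-\e^{-\lambda_ks}\ge f$. Then $m\le5h_k\e^{\Delta_k}\eta_{k+1}^{-6}$, so that $2mh_{k+2}\le\e^{\Gamma_k}$. By \eqref{room} the lemma applies, and the crossing takes time at most $\lambda_k^{-1}\log(2h_km)\le\Gamma_k/\lambda_k$.

Under \eqref{onestep}, we may instead take $s=\Fi(\eta_k)$ and $f=\eta_k$. Then $m\le\e^{\Delta_k}\eta_{k+1}^{-8}\le h_k$ and $mh_{k+2}\le\e^{\Gamma_k}$. So the crossing takes time at most $\Fi(\eta_k)$.

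\emph{The last crossing.} For $k=K$, use \eqref{sf} with $Q=Q^*:=\lceil\sqrt{Nh_K}/\eta_K\rceil$. Now $m\le5\sqrt N\,h_K^{3/2}\e^{\Delta_K}\eta_{K+1}^{-5}$, so that $2mh_{K+2}\le\sqrt N\e^{\Gamma_K}$. By \eqref{room} the lemma applies again. The crossing takes time at most $(\frac12\log N+\Gamma_K)/\lambda_K$.

\emph{Meeting.} By a union bound, we obtain sets $\mathcal U$ and $\mathcal V$ of $Q^*$ gates of layer $K+1$, reached within the stated times from $u$ and $v$ respectively. They are independent of the pairing of pool $K+1$ and of the weights inside layer $K+1$. If they intersect, we are done.

Otherwise, mark one exit at each gate of $\mathcal U\cup\mathcal V$, and pair the marked exits of $\mathcal U$ one at a time. We can perform $\lceil Q^*/2\rceil$ such steps, and in each of them at least $Q^*/2$ marked exits of $\mathcal V$ are unpaired. Pool $K+1$ has at most $N$ half-edges. With $s$ as in \eqref{sf} for $k=K$, each step therefore creates an edge to $\mathcal V$ of weight at most $s$ with conditional probability at least $Q^*/(4Nh_K)$. All steps fail with probability at most $\exp\{-1/(8\eta_K^2)\}\le\bar\eta$. Note that $s\le\Gamma_K/\lambda_K$.

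Adding the times gives \eqref{upper}, because $\log N=\log n-\ell_K$. The total probability of failure is at most
\[
2(8\eta_1+\bar\eta+40\bar\eta)+\bar\eta+o(1)\le100\bar\eta
\]
for large $n$. \qed

\section{Explosion and optimal weight-distances}\label{s:proofs}
In each schedule below, $a$ is a large constant, and $\bar\eta\to0$ as $a\to\infty$.

\begin{proof}[Proof of Theorem~\ref{t:order}]
For the lower bound, apply Proposition~\ref{p:general} with $L=\frac12\log n$ to any graph with degree sequence $\bd$. It gives
\[
\Pv\big(W_G(u,v)\le cI(\tfrac12\log n)-C_\ve\big)\le\ve+n^{-1/2}.
\]
Take $\ve=p/2$, and use $I(\frac12\log n)\ge\frac12I(\log n)$.

For the upper bound, take
\begin{equation}\label{dyadic}
\ell_k=a2^k,\qquad\eta_k=\e^{-\ell_k}.
\end{equation}
By \eqref{C0}, $\Gamma_k\le C_1\ell_k$ with $C_1=17+12C_0$. The largest $K$ with $(1+4C_1)\ell_K\le\log n$ is admissible. Put $\lambda_k=\min\{\lambda(\ell_k),\ell_k^2\}$. The right side of \eqref{upper} is then at most $C+C_2\sum_{k\le K}\ell_k/\lambda_k$, where $C_2$ depends only on $C_1$. Since
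\[
\ell_k/\lambda_k\le2\big(I(\ell_k)-I(\ell_k/2)\big)+1/\ell_k,
\]
this is at most $2C_2I(\log n)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:expl}]
Theorem~\ref{t:order} shows that (i) and (iv) are equivalent. Clearly (ii) implies (iii). If $I(\infty)=\infty$, then Proposition~\ref{p:general} with $\kappa=\mu$ gives $\Pv(|B_G(o,r)|=\infty)\le\ve$ for all $r$ and $\ve$. So (iii) implies (i). It remains to construct $\mathcal T_D$ and to show that (i) implies (ii).

Fix degree sequences as in Section~\ref{s:model}, along a subsequence of $n$; these exist by i.i.d.\ sampling. Let $G_n$ be the graphs of Proposition~\ref{p:upper} for the schedule \eqref{dyadic}, with $100\bar\eta\le1/2$. A family of uniformly rooted finite graphs with uniformly integrable degrees is tight in the local topology \cite[Theorem~3.1]{BLS15}. So $(G_n,u)$ has a subsequential limit $(G_\infty,o)$, which is unimodular and has root degree distributed as $D$. Let $\mathcal T_D$ be its universal cover. The universal cover of a unimodular graph is unimodular \cite[Example~9.3]{AL07}, and it has the same root degree. None of this depends on $F$.

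Assume (i). By the proof of Theorem~\ref{t:order}, there is $r$ such that $\Pv(W_{G_n}(u,v)\le r)\ge1/2$ for all large $n$. Hence $\Pv(|B_{G_n}(u,r)|\ge n/4)\ge1/4$.

For a fixed rooted graph, let $q_R(G,x;r)$ be the probability that some self-avoiding path from $x$ with $R$ edges has weight at most $r$. The size of the ball of graph-radius $R$ around $u$ is tight. Therefore $\liminf_n\E\,q_R(G_n,u;r)\ge1/4$. As $q_R$ is a bounded local function of the rooted graph, $\E\,q_R(G_\infty,o;r)\ge1/4$ for every $R$.

Decompose according to the first edge of the path. Harris' inequality gives
\[
1-q_R(G,x;r)\ge\prod_{y\sim x}\big(1-\E\,q_{R-1}(G-x,y;r-X)\big),
\]
with equality when $G$ is a tree. By induction on $R$, replacing $G$ by its tree of self-avoiding paths from $x$ can only increase $q_R$. That tree is a subtree of the universal cover. Hence $\E\,q_R(\mathcal T_D,o;r)\ge1/4$ for every $R$. Letting $R\to\infty$ gives $\Pv(|B_{\mathcal T_D}(o,r)|=\infty)\ge1/4$.
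\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poly}]
If $D$ is bounded, then $\lambda$ is bounded, and both $I(\infty)$ and the series are infinite. Suppose that $D$ is unbounded. We have $\phi(\lambda)\asymp\lambda^{-\alpha}$ for large $\lambda$, so
\[
\frac1{\lambda(\ell)}\asymp h(\ell)^{-1/\alpha}\asymp\sum_{x>h(\ell)}x^{-1-1/\alpha}.
\]
Now $x>h(\ell)$ if and only if $\ell<\Lambda(x)$. By Fubini's theorem, $I(\infty)<\infty$ if and only if $\sum_xx^{-1-1/\alpha}\Lambda(x)<\infty$. Finally, \eqref{holder} with $q=1+\delta$ shows that $\Lambda(x)\asymp\log(1/\Pv(D\ge x))$ for large $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
The function $s\mapsto\Fi(\e^{-s})$ is non-increasing, and bounded on $[1,\infty)$. So for fixed $z>0$ and $\rho>1$,
\begin{equation}\label{sumint}
\sum_{k=1}^K\Fi(\e^{-z\rho^k})=\frac{J(\rho^K)}{\log\rho}+O(1),\qquad J(zL)=J(L)+O(1),
\end{equation}
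uniformly in large $K$ and $L$. Also, $\Lambda(x)\sim(\tau-2)\log x$, so that $\log h(\ell)\sim(\gamma-1)\ell$.

(a) For $\rho>\gamma$ and $a$ large, the levels $\ell_k=a\rho^k$ satisfy the assumption of Proposition~\ref{p:gen}. Take the largest $K$ allowed there. By \eqref{sumint}, $w_n(p)\ge2J(\log n)/\log\rho-O(1)$.

For $1<\rho<\gamma$, choose $\theta>0$ with $\rho-1+8\theta\rho<\gamma-1$. Take $\ell_k=a\rho^k$ and $\eta_k=\e^{-\theta\ell_k}$. Then \eqref{onestep} holds for all $k$ when $a$ is large. Since $\Gamma_k\asymp\ell_k$, the largest $K$ with $\ell_K+4\Gamma_K\le\log n$ is admissible, and $\ell_K\asymp\log n$.

Fix $t_0>0$ with $F(t_0)\ge1/2$. Then $\phi(\lambda)\ge\e^{-\lambda t_0}/2$, so we may take $\lambda_K=t_0^{-1}\log((h_K-1)/4)$. This is of order $\log n$, so the last term of \eqref{upper} is $O(1)$. By \eqref{sumint}, $w_n(p)\le2J(\log n)/\log\rho+O(1)$. Letting $\rho\to\gamma$ in both bounds proves (a).

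(b) Summing the tail over dyadic ranges gives $\Lambda(x)=(\tau-2)\log x+O((\log x)^\zeta)$. Hence $\log h(\ell)=(\gamma-1)\ell+O(\ell^\zeta)$. Fix $\xi\in(\zeta,1)$, and put $z_k=a\gamma^k$ and $\ell_k^\pm=z_k\pm z_k^\xi$. Then
\begin{equation}\label{pm}
\log h(\ell_k^\pm)-(\ell_{k+1}^\pm-\ell_k^\pm)=\pm(\gamma-\gamma^\xi)z_k^\xi+O(z_k^\zeta).
\end{equation}
The quantile function of $1+X$ is $1+\Fi$. In both bounds below we choose $K$ as in part (a), so that $K=\log\log n/\log\gamma+O(1)$.

By \eqref{pm}, Proposition~\ref{p:gen} applies to the levels $\ell_k^-$ when $a$ is large. Together with \eqref{sumint}, it gives
\[
w_n(p)\ge2K+2\sum_{k=1}^K\Fi(\e^{-2z_k})=\frac{2\log\log n+2J(\log n)}{\log\gamma}+O(1).
\]
Again by \eqref{pm}, the schedule $\ell_k=\ell_k^+$, $\eta_k=\exp\{-z_k^\zeta\}$ satisfies \eqref{onestep} when $a$ is large. The last term of \eqref{upper} is $O(1)$ as before. So
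\[
w_n(p)\le2K+2\sum_{k\ge1}\Fi\big(\exp\{-a^\zeta\gamma^{\zeta k}\}\big)+O(1).
\]
By \eqref{sumint}, the series converges when $J(\infty)<\infty$. The two bounds together prove (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:light}]
The lower bound is Proposition~\ref{p:light}. For the upper bound, fix a small $\ve>0$, and write
\[
L=\log n,\qquad\psi(\ell)=2I(\ell)+\frac{L-\ell}{\lambda(\ell)}.
\]
The constants implied by $O(\ve)$ below are absolute. Take
\[
\ell_k=a(1+\ve)^k\ \ (k\ge-1),\qquad\eta_k=\e^{-\ve^2\ell_k},\qquad\lambda_k=\lambda(\ell_{k-1}).
\]
For $a$ large, \eqref{lightfacts} gives $\Gamma_k\le(1+20\ve)\Delta_k$ and
\[
(h_k-1)\phi(\lambda_k)\ge\frac{h_k-1}{h_{k-1}-1}\ge1+\frac1{h_{k-1}}\ge1+\eta_k .
\]
So Proposition~\ref{p:upper} applies. Moreover,
\[
\Gamma_k/\lambda_k\le(1+O(\ve))\big(I(\ell_{k-1})-I(\ell_{k-2})\big),\qquad\Gamma_K/\lambda_K\le O(\ve)\,I(\ell_{K-1}).
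\]
Every choice of $K$ with $\ve L\le\ell_{K-1}\le(1-6\ve)L$ is admissible, and then \eqref{upper} yields
\begin{equation}\label{psi}
w_n(p)\le(1+O(\ve))\,\psi(\ell_{K-1})+O(1).
\end{equation}

Choose $\ell\in[0,L]$ with $\psi(\ell)\le T_n+1$. Suppose first that $\ell\le(1-8\ve)L$. Let $\ell_{K-1}$ be the smallest level that is at least $\max\{\ell,\ve L\}$. It lies in the allowed range and exceeds $\ell$ by at most $2\ve L$. Since $\psi(\ell)\ge L/\lambda(\ell)$,
\[
\psi(\ell_{K-1})\le\psi(\ell)+4\ve L/\lambda(\ell)\le(1+4\ve)\psi(\ell).
\]
If instead $\ell>(1-8\ve)L$, let $\ell_{K-1}$ be the largest level that is at most $(1-8\ve)L$. Then $L-\ell_{K-1}=O(\ve)\ell_{K-1}$, so
\[
\psi(\ell_{K-1})\le(2+O(\ve))I(\ell_{K-1})\le(1+O(\ve))\psi(\ell).
\]
In both cases, \eqref{psi} gives $w_n(p)\le(1+O(\ve))T_n+O(1)$. As $T_n\to\infty$ and $\ve$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
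\bibitem{AK18} E.~Adriaans and J.~Komj\'athy. Weighted distances in scale-free configuration models. \emph{J. Stat. Phys.} 173, 2018.
\bibitem{AL07} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12, 2007.
\bibitem{ADGO13} O.~Amini, L.~Devroye, S.~Griffiths and N.~Olver. On explosions in heavy-tailed branching random walks. \emph{Ann. Probab.} 41, 2013.
\bibitem{ADGO17} O.~Amini, L.~Devroye, S.~Griffiths and N.~Olver. Explosion and linear transit times in infinite trees. \emph{Probab. Theory Related Fields} 167, 2017.
\bibitem{BHK17} E.~Baroni, R.~van der Hofstad and J.~Komj\'athy. First passage percolation on random graphs with infinite variance degrees. arXiv:1506.01255, 2015.
\bibitem{BHK19} E.~Baroni, R.~van der Hofstad and J.~Komj\'athy. Tight fluctuations of weight-distances in random graphs with infinite-variance degrees. arXiv:1609.07269, 2016.
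\bibitem{BLS15} I.~Benjamini, R.~Lyons and O.~Schramm. Unimodular random trees. \emph{Ergodic Theory Dynam. Systems} 35, 2015.
\bibitem{BDH24} S.~Bhamidi, R.~Durrett and X.~Huang. Critical first passage percolation on random graphs. arXiv:2412.03415, 2024.
\bibitem{BHH10} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. First passage percolation on random graphs with finite mean degrees. \emph{Ann. Appl. Probab.} 20, 2010.
\bibitem{BHH17} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Universality for first passage percolation on sparse random graphs. \emph{Ann. Probab.} 45, 2017.
\bibitem{Bra78} M.~Bramson. Minimal displacement of branching random walk. \emph{Z. Wahrsch. Verw. Gebiete} 45, 1978.
\bibitem{CH03} R.~Cohen and S.~Havlin. Scale-free networks are ultrasmall. \emph{Phys. Rev. Lett.} 90, 058701, 2003.
\bibitem{Dan45} H.~E.~Daniels. The statistical theory of the strength of bundles of threads.~I. \emph{Proc. Roy. Soc. London Ser. A} 183, 1945.
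\bibitem{DMM12} S.~Dereich, C.~M\"onch and P.~M\"orters. Typical distances in ultrasmall random networks. \emph{Adv. in Appl. Probab.} 44, 2012.
\bibitem{GM24} K.~Guha Mazumder. Existence and convergence of interacting particle systems on graphs. arXiv:2408.07976, 2024.
\bibitem{JK20} J.~Jorritsma and J.~Komj\'athy. Weighted distances in scale-free preferential attachment models. \emph{Random Structures Algorithms} 57, 2020.
\bibitem{KL20} J.~Komj\'athy and B.~Lodewijks. Explosion in weighted hyperbolic random graphs and geometric inhomogeneous random graphs. \emph{Stochastic Process. Appl.} 130, 2020.
\bibitem{LADW05} L.~Li, D.~Alderson, J.~C.~Doyle and W.~Willinger. Towards a theory of scale-free graphs: definition, properties, and implications. \emph{Internet Math.} 2, 2005.
\bibitem{PP94} R.~Pemantle and Y.~Peres. Domination between trees and application to an explosion problem. \emph{Ann. Probab.} 22, 1994.
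\bibitem{VR26} M.~Vila-Mi\~nana and F.~Radicchi. Efficient generation of networks with minimal average shortest-path distance. arXiv:2608.04131, 2026.
\end{thebibliography}

\end{document}
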